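\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\gS}{\mathsf{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\sn}{\operatorname{sn}}

\begin{document}

\title[Knotted circle actions and positive Ricci curvature]{Knotted circle actions on 1-connected 4-manifolds of positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

An isometric circle action on a closed simply connected 4-manifold of nonnegative sectional curvature extends to a smooth $\T^2$ action, and on $\Sph^4$ it is equivalent to a linear one. This was proved by Grove and Wilking \cite{GW}, completing a line of work begun by Hsiang and Kleiner \cite{HK}, and was extended to almost nonnegative curvature by Harvey and Searle \cite{HS}. Smooth actions are far more numerous: by Fintushel and Pao \cite{Fi,Pa}, every knot is the singular set in the orbit space of some circle action on $\Sph^4$. The heart of \cite{GW} is that nonnegative sectional curvature excludes all nontrivial knots.

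Our aim is to find out which knots are allowed by positive \emph{Ricci} curvature. It turns out that infinitely many are.

\begin{main}\label{sphere}
Let $c$ be a nontrivial two-bridge knot and let $\ell\ge3$ be odd. Then $\Sph^4$ has a metric of positive Ricci curvature with an isometric $\gS^1$ action whose singular set in the orbit space is $c$. The fixed point sets of $\Z_2$ and $\Z_\ell$ are totally geodesic $2$-spheres whose complements have nonabelian fundamental group.
\end{main}

Thus the 4-dimensional Smith conjecture, disproved for smooth actions in \cite{Gi,Go}, is false even for isometries of Ricci positive metrics, in order two and in every odd order.

Throughout, $M$ is a closed simply connected 4-manifold with a smooth effective $\gS^1$ action whose fixed point set $F$ is finite. The orbit space $M^*$ is a 3-sphere. The exceptional orbits form arcs joining the points of $F$, and each arc has an \emph{order}, that of its isotropy group. At most two arcs end at a fixed point, and their orders are coprime; see \cite{Fi,GW}. The closed curves in this graph form a possibly empty link $L\subset M^*$. For a component $c$ of $L$ we let $k(c)\ge2$ be the least order of an arc in $c$. Theorem~\ref{sphere} is a special case of

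\begin{main}\label{exist}
$M$ admits an invariant metric of positive Ricci curvature if $L$ is empty, if $L$ is the unknot, or if $L$ is a two-bridge knot or link with $k(c)=2$ for each component.
\end{main}

Two-bridge links are understood to be nonsplit. There is no condition on the number of fixed points or on the other orders. In the opposite direction, let $\Gamma$ be the quotient of $\pi_1(M^*-L)$ by the relations $\mu_c^{k(c)}=1$, where $\mu_c$ is a meridian of $c$.

\begin{main}\label{obstruct}
If $M$ admits an invariant metric of positive Ricci curvature, then $\Gamma$ is finite.
\end{main}

For knots the two theorems come close to meeting. Call $(c,k)$ \emph{platonic} if $k=2$ and $c$ is a spherical Montesinos knot of tetrahedral or icosahedral type, if $c$ is a trefoil and $k\in\{3,4,5\}$, or if $c$ is a $(2,5)$ torus knot and $k=3$.

\begin{main}\label{classify}
Suppose $L$ is a nontrivial knot $c$ and $(c,k(c))$ is not platonic. Then $M$ admits an invariant metric of positive Ricci curvature if and only if $c$ is a two-bridge knot and $k(c)=2$.
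\end{main}

This falls short of a complete classification, since we do not decide the platonic cases. Nor do our results bear on the central open problem of the subject, the classification of nonnegatively curved 4-manifolds without symmetry.

\medskip
Invariant metrics of positive Ricci curvature were known for $\T^2$ actions on simply connected 4-manifolds \cite{BM}, and hence for their subcircles. The actions in Theorem~\ref{sphere} are not of this kind, as $\T^2$ actions on $\Sph^4$ are linear \cite{OR}. For the problem without symmetry see \cite{ShY,Pe}.

We first construct a Ricci positive metric on $M^*$. The main ideas here are adapted from Perelman \cite{Pe}: near an edge with very small cone angle one can remove many balls and refill them, through necks, with convex pieces. Following Burdick \cite{Bu} we call these pieces cores. Our neck is a version of the one used by Colding and Naber \cite{CN}. We apply the construction twice, first to place a whole chain of fixed points in a single core, and then to insert this core in the link. Two-bridge links arise because their orbifolds can be made thin along an arc which ends on the link. It remains to lift the metric to $M$. The lifting theorems of \cite{GPT} and \cite{SW} require a free action and principal orbits with finite fundamental group, respectively, so we prove a version which uses the fixed points instead.

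\section{A knot obstruction}

In this section we derive Theorem~\ref{obstruct} by applying the argument of Myers to a branched cover of $M^*$. The use of branched covers comes from \cite{GW}. Assume that $M$ has an invariant metric with $\Ric\ge3$.

By the slice theorem $L$ is locally flat. The regular cover of $M^*-L$ with group $\Gamma$ therefore extends to a branched cover $X\to M^*$, which near a point over $c$ is cyclic of some degree dividing $k(c)$. Lift the length structure of $M^*$ to $X$. Then $\Gamma$ acts properly discontinuously and cocompactly by isometries, so $X$ is a proper geodesic space. We have to show that its diameter is finite.

At a point over an arc of order $n$, the tangent cone of $X$ is the product of a line with a 2-dimensional cone of angle $2\pi d/n$. Here $d$ is the local degree, and $d\le n$ by the definition of $k(c)$. If $d=n$, then $X$ is locally an orbifold chart of $M^*$, and thus a smooth Riemannian manifold. Let $X_0$ be the open set formed by these points and the points over principal orbits.

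Over a fixed point the space of directions is a quotient $\Sph^3/\gS^1$, or a cyclic cover of it branched at the two poles. Each of its points lies on a meridian of length $\pi/2$ between the poles, so its diameter is at most $\pi/2$.

\begin{lem}\label{avoid}
A minimal geodesic $\sigma$ between two points over principal orbits stays in $X_0$.
\end{lem}

\begin{proof}
Otherwise let $x$ be its first point outside $X_0$. The two directions of $\sigma$ at $x$ make the angle $\pi$. Hence $x$ does not lie over a fixed point, but over an arc with $d<n$. In the tangent cone at such a point only the two directions of the arc make the angle $\pi$. Up to $x$, the image of $\sigma$ in $M^*$ is the projection of a horizontal geodesic, and this geodesic must then end tangent to the fixed point set of $\Z_n$. That set is totally geodesic and contains no principal orbit, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruct}]
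Let $\sigma$ be as in the lemma, and let $\gamma$ be a horizontal geodesic in $M$ with the same image in $M^*$. Near each point of $\gamma$ the projection to $M^*$ factors through a Riemannian submersion onto an open subset of $X_0$. Continue these local submersions along $\gamma$ so that $\gamma$ is mapped to $\sigma$. They map any nearby curve with the same end points to a curve of no greater length joining the end points of $\sigma$. Thus $\gamma$ has index zero, and its length is at most $\pi$. Since the points over principal orbits are dense, $X$ has diameter at most $\pi$.
\end{proof}

\section{Orbit spaces and Cheeger deformations}

The space $M^*-F$ is a smooth orbifold. We call a metric $\check g$ on $M^*$ \emph{admissible} if it is a smooth orbifold metric of positive Ricci curvature on $M^*-F$, and if near each fixed point it is the quotient of an invariant metric of constant positive curvature.

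\begin{lem}[Lifting]\label{lift}
If $M^*$ has an admissible metric, then $M$ has an invariant metric of positive Ricci curvature.
\end{lem}

\begin{proof}
Let $Z$ generate the action. An invariant metric on $M-F$ which induces $\check g$ has the form
\[
g=\check g+w^{-1}\vartheta^2,
\]
where $\vartheta$ is an invariant 1-form with $\vartheta(Z)=1$ and $w=|Z|^{-2}$. By a partition of unity we choose $\vartheta$ and $w$ so that near $F$ this is the given metric of constant curvature. Put $\Omega=d\vartheta$.

For a metric $\check g+\phi^2\vartheta^2$, with $U$ the unit vertical vector and $Y$ horizontal, one has the standard formulas
\begin{align*}
\Ric(U,U)&=-\phi^{-1}\Delta\phi+\tfrac12\phi^2|\Omega|^2,\\
\Ric(U,Y)&=\tfrac12\phi^{-2}\,\delta(\phi^3\Omega)(Y),\\
\Ric(Y,Y)&=\Ric_{\check g}(Y,Y)-\phi^{-1}\nabla^2\phi(Y,Y)-\tfrac12\phi^2|\iota_Y\Omega|^2,
\end{align*}
where the operators and norms are those of $\check g$. We shall use
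\[
g_t=\check g+(w+G+t)^{-1}\vartheta^2,
\]
where $t$ is large and $G$ is a smooth function which is locally constant near $F$. Where $G$ is constant, $g_t$ is a Cheeger deformation of $g$, that is, a Riemannian quotient of the product of $g$ with a circle \cite{Ch}. Hence $g_t$ is smooth on $M$ and has positive sectional curvature on a neighborhood of $F$ independent of $t$. On compact subsets of $M-F$, the Ricci tensor of $g_t$ evaluated on $Y+\tau\sqrt t\,U$ converges uniformly, as a quadratic form in $(Y,\tau)$, to
\[
\Ric_{\check g}(Y,Y)+\tau\,\delta\Omega(Y)+\tfrac12\tau^2\big(\Delta(w+G)+|\Omega|^2\big).
\]
It therefore suffices to find $G$ such that on $M^*-F$
\begin{equation}\label{goal}
\Delta(w+G)>q:=\tfrac12\Ric_{\check g}^{-1}(\delta\Omega,\delta\Omega)-|\Omega|^2 .
\end{equation}

We first show that near $F$ there is a large margin: for some $c_0>0$,
\begin{equation}\label{margin}
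\Delta w-q\ge c_0r^{-4},\qquad r=d(F,\cdot).
\end{equation}
Consider a fixed point with weights $a,b$, and scale the curvature to be $1$. On the unit sphere $\{(\cos s\,e^{i\varphi_1},\sin s\,e^{i\varphi_2})\}$ the squared length of $Z$ is $N=a^2\cos^2s+b^2\sin^2s$. The quotient metric and its curvature are
\[
h=ds^2+N^{-1}\cos^2s\,\sin^2s\,d\theta^2,\qquad K_h=1+3a^2b^2N^{-2}.
\]
Near the fixed point
\[
\check g=dr^2+\sin^2r\;h,\qquad w=(N\sin^2r)^{-1},\qquad \Omega=\omega\,dA_h,
\]
with $\omega=\pm2abN^{-3/2}$. The form $\delta\Omega$ is tangential, with squared norm $|d\omega|_h^2\sin^{-6}r$, and the tangential eigenvalue of $\Ric_{\check g}$ is $2+(K_h-1)\sin^{-2}r$. Moreover $\Delta(\sin^{-2}r)=2\sin^{-4}r$. Hence
\[
\sin^4r\,(\Delta w-q)\ge\Delta_h\frac1N+\frac2N+\frac{4a^2b^2}{N^3}-\frac{3N'^2}{2N^3}.
\]
With $A=(a^2+b^2)/2$ one computes
\[
\Delta_h\frac1N=\frac{5N'^2}{2N^3}+\frac{8(N-A)}{N^2},\qquad N'^2=4(2AN-N^2-a^2b^2).
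\]
The right hand side above thus equals $6/N$, which proves \eqref{margin}.

Note that $F\ne\emptyset$, since $\chi(M)\ge2$. Choose $r_0$ so that the $2r_0$-balls about the fixed points are disjoint and of the above form. On each of them $\check g=dr^2+\sn^2(r)h$, with $\sn$ a rescaled sine. Solving a Dirichlet problem on the connected orbifold $\{r\ge r_0\}$, we find $G_1$ with $\Delta(w+G_1)>q$ there. Extend it smoothly so that it vanishes for $r\le r_0/2$.

On each ball we add a radial function $u$ which vanishes near $r=2r_0$ and satisfies $u'=-\psi/\sn^2$, where $\psi$ has compact support in $(0,2r_0)$. Then $\Delta u=-\psi'/\sn^2$. Take $\psi$ nonincreasing on $[r_0/2,2r_0)$, and so steep on $[r_0/2,r_0]$ that $\Delta(G_1+u)\ge0$ there. Since $\sn^2(r)r^{-4}$ is not integrable at $0$, we can continue $\psi$ so that it vanishes near $0$ while
\[
\psi'<c_0\sn^2(r)\,r^{-4}\quad\text{on }(0,r_0/2].
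\]
By \eqref{margin}, the function $G=G_1+u$ satisfies \eqref{goal}.
\end{proof}

\section{Cores and necks}

In this section a \emph{Ricci positive space} is a compact 3-dimensional space, possibly with boundary, which is a Riemannian orbifold with $\Ric>0$ except at finitely many interior \emph{vertices}. Near a vertex it is required to be isometric to a neighborhood of a fixed point in the quotient of a round 4-sphere, of any radius, by a linear circle action with isolated fixed points. Principal curvatures of the boundary are taken so that they are positive for a Euclidean ball.

We need Perelman's gluing lemma \cite{Pe}; a detailed proof is in \cite{BWW}.

\begin{lem}[Gluing]\label{glue}
Suppose two Ricci positive spaces are glued by an isometry between boundary components, and the sum of the two second fundamental forms is positive definite. Then the metric can be smoothed in an arbitrarily small neighborhood of the common boundary, keeping $\Ric>0$.
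\end{lem}

The lemma is stated there for manifolds. Its proof writes the metric as $dr^2+g_r$ and changes the family $g_r$ by interpolation and smoothing in the variable $r$. This commutes with the local groups, and so applies to orbifolds.

By a \emph{sphere of revolution} we mean a rotationally symmetric orbifold metric on $\Sph^2$. It has two poles, of orders $k,k'\ge1$. We call a 2-orbifold \emph{standard} if it is a sphere of revolution, or the quotient of a smooth one by an isometric half turn exchanging the poles. In the second case its orders are $2,2$.

\begin{lem}\label{path}
Two standard orbifolds with the same orders, the same area and curvature $K>1$ are joined, after a diffeomorphism, by a smooth path of orbifold metrics with $K>1$ and constant area form.
\end{lem}

\begin{proof}
A sphere of revolution of area $2\pi x_1$ can be written as
\[
P(x)^{-1}dx^2+P(x)\,d\theta^2,\qquad 0\le x\le x_1 .
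\]
Here $P$ is smooth, positive in the interior and zero at the ends, with $P'(0)=2/k$ and $P'(x_1)=-2/k'$. Conversely, each such $P$ gives a smooth metric in the orbifold chart $\sqrt x\,e^{i\theta/k}$, and likewise at $x_1$. The area form is $dx\wedge d\theta$ and $K=-P''/2$. So for two spheres of revolution it suffices to interpolate $P$ linearly.

If the metric is smooth and invariant under $(x,\theta)\mapsto(x_1-x,-\theta)$, then so is its interpolation with the round metric of the same area. The latter has $K>1$ by the Gauss--Bonnet theorem, and its quotient by the half turn is a sphere of revolution about the axis of the half turn. This reduces the second case to the first.
\end{proof}

A \emph{core} is a Ricci positive space, homeomorphic to a ball, whose boundary is strictly convex and is a positively curved sphere of revolution.

\begin{lem}[Filling]\label{fill}
For each core $C$ there is $a(C)>0$ with the following property. Let $W$ be a Ricci positive space and $\Sigma$ a standard boundary component with the same orders as $\partial C$. Suppose that for some $\mu>0$ the principal curvatures of $\Sigma$ are at least $-\mu$, and that
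\[
K_\Sigma>\mu^2,\qquad \mu^2\area(\Sigma)<a(C).
\]
Then $W\cup_\Sigma C$ is a Ricci positive space, for a metric which agrees with that of $W$ outside $C$ and a small collar of $\Sigma$.
\end{lem}

\begin{proof}
Choose $a(C)$ so small that whenever $C$ is scaled to have boundary area less than $a(C)$, its boundary has Gauss curvature $>1$ and principal curvatures $>2$. Scale $W$ so that $\mu=1$, and $C$ so that $\partial C$ and $\Sigma$ have equal area. Lemma~\ref{path} gives a path $h_s$, $0\le s\le1$, from $\Sigma$ to $\partial C$. We take it constant near both ends.

Fix $b>1$ with $b^2<2$ and $b^4<\min_sK_{h_s}$. For small $\varepsilon>0$ consider the neck
\[
dr^2+f(r)^2h_{s(r)},\qquad b^{-1/\varepsilon}\le r\le1,
\]
where
\[
f(r)=b\,r^{1-\varepsilon},\qquad s(r)=-\frac{\varepsilon\log r}{\log b}.
\]
On this interval $b\le f/r\le b^2$ and $0<f'<b^2$. The shape operator of a level of $r$ is $(f'/f)I+S$ with $S=\frac12s'h_s^{-1}\partial_sh_s$, and $S$ is traceless since the area form of $h_s$ is constant. With constants independent of $\varepsilon$, we have $S=O(\varepsilon/r)$, while $\nabla_{\partial_r}S$ and $\operatorname{div}S$ are $O(\varepsilon/r^2)$. For a unit vector $Y$ tangent to a level, the Riccati, Codazzi and Gauss equations give
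\begin{align*}
\Ric(\partial_r,\partial_r)&=-2f''/f-|S|^2=\big(2\varepsilon+O(\varepsilon^2)\big)r^{-2},\\
\Ric(\partial_r,Y)&=O(\varepsilon)\,r^{-2},\\
\Ric(Y,Y)&=(K_{h_s}-f'^2)f^{-2}+O(\varepsilon)\,r^{-2}.
\end{align*}
The first term in the last line is bounded below by a fixed positive multiple of $r^{-2}$. The neck therefore has $\Ric>0$ for small $\varepsilon$.

Its boundary at $r=1$ has metric $b^2h_0$ and principal curvatures $1-\varepsilon$. If $1-\varepsilon>1/b$, Lemma~\ref{glue} attaches it to $W$ scaled by $b$. The other boundary has metric $f^2h_1$ and principal curvatures $-f'/f>-2/f$, so it can be attached to $C$ scaled by $f$. Finally we undo the scaling of $W$.
\end{proof}

Boundaries to which the Filling Lemma applies are found along a thin edge. For $0<\alpha<1$ consider the metric
\begin{equation}\label{wedge}
dt^2+\cos^2t\,d\sigma^2+\alpha^2\sin^2t\,d\theta^2,\qquad \theta\in\R/2\pi\Z .
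\end{equation}
It has curvature $1$, and cone angle $2\pi\alpha$ along the \emph{axis} $t=0$. Put $y=\sin t$. If $H$ is smooth and odd with $H'(0)=1/k$, then replacing $\alpha y$ by $H(y)$ turns the axis into an orbifold arc of order $k$.

\begin{lem}[Thin Edge]\label{edge}
Let $0<r<1/2$, and let finitely many integers $k\ge1$ with $\alpha<1/k$ be given. There are functions $H_k$ as above, which agree with one another for $y\ge\frac12\sin r$ and equal $\alpha y$ for $y\ge 2/3$, such that:
\begin{enumerate}
\item[a)] The resulting metrics have positive sectional curvature.
\item[b)] Each ball of radius at most $1/2$ centered on the axis has a strictly convex boundary, which is a positively curved sphere of revolution.
\item[c)] For the radius $r$, this boundary has principal curvatures at most $\cot r$, Gauss curvature greater than $\cot^2r$, and area at most $4\pi^2\alpha\sin^2r$.
\end{enumerate}
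Parts b) and c) also hold if different $H_k$ are used near the two poles.
\end{lem}

\begin{proof}
Put $\lambda=yH'/H$ and $\nu=-H''/H$. On the hemisphere $dt^2+\cos^2t\,d\sigma^2$, the Hessian of $y$ is $-y$ times the metric. The curvature operator of the warped product therefore has eigenvalues
\begin{equation}\label{eigen}
1,\qquad\lambda,\qquad\lambda+\nu\cos^2t .
\end{equation}
The sphere of radius $\rho$ about a point of the axis lies over a half circle in the hemisphere, on which $y=\sin\rho\,\sin\beta$ with $0\le\beta\le\pi$. Its metric is $\sin^2\rho\,d\beta^2+H^2d\theta^2$. Its principal curvatures and Gauss curvature are
\begin{equation}\label{ball}
\cot\rho,\quad\lambda\cot\rho\qquad\text{and}\qquad K=\nu\cos^2\beta+\frac{\lambda}{\sin^2\rho}.
\end{equation}

For small $e>0$ let $y_e=e/\sin^2r$. Choose a smooth odd function $\gamma$, nonnegative for $y\ge0$ and supported in $|y|\le O(e)$, such that
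\[
\int_0^\infty\gamma\,dy=\frac1k-\alpha,\qquad\int_0^\infty y\gamma\,dy=\alpha e,\qquad \gamma\ge2y\cot^2r\ \text{ on }[0,y_e].
\]
To do so, first cut off $2y\cot^2r$ between $y_e$ and $2y_e$. This contributes $O(e^2)$ and $O(e^3)$ to the two integrals. Then add a bump with the remaining mass, placed so as to give the remaining first moment.

Define $H$ by $H''=-\gamma$, $H(0)=0$ and $H'(0)=1/k$. It is concave, and it equals $\alpha(y+e)$ beyond the support of $\gamma$, for every $k$. For small $e$ this support lies in $y<\frac12\sin r$. For $y\ge0$ we have
\[
\alpha y\le H\le\min\{y,\alpha(y+e)\},\qquad H'\ge\alpha,\qquad 0\le H-yH'\le\alpha e .
\]
Hence $\nu\ge0$ and $0<\lambda\le1$. By \eqref{eigen} and \eqref{ball} this gives a), b) and the bound on the principal curvatures. The area bound follows from $H\le2\alpha\sin r$ on the sphere of radius $r$.

It remains to estimate $K$ on that sphere. If $y>y_e$, then $\lambda\ge1-e/y>\cos^2r$. If $y\le y_e$, then $\nu\ge2\cot^2r$ and $\cos^2\beta\ge3/4$. In both cases $K>\cot^2r$.

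Finally, cut off the constant $\alpha e$ on the interval $1/2\le y\le2/3$. This does not affect the balls, and it preserves a) if $e$ is small.
\end{proof}

A \emph{chain} is a sequence $(k_0,\dots,k_m)$ of positive integers, $m\ge1$, in which neighbors are coprime. A core \emph{realizes} the chain if it has $m$ vertices, lying on an unknotted diameter and dividing it into arcs of orders $k_0,\dots,k_m$, and has no other singularities. An arc of order $1$ consists of regular points.

\begin{prop}\label{chain}
Every chain is realized by a core.
\end{prop}

\begin{proof}
Let $\gS^1$ act on the unit sphere $\Sph^4\subset\C^2\oplus\R$ with weights $k_{i-1},k_i$. The ball $C_i$ of radius $\pi/4$ about a fixed point in $\Sph^4/\gS^1$ is a core realizing $(k_{i-1},k_i)$.

Choose $\alpha<1/\max k_i$ such that $4\pi^2\alpha<a(C_i)$ for all $i$. In \eqref{wedge} take a ball of radius $1/2$ centered on the axis. From its interior remove $m$ open balls of a small radius $r$, centered on the axis and with disjoint closures. What remains of the tube $y\le\frac12\sin r$ has $m+1$ components. On these use $H_{k_0},\dots,H_{k_m}$ in turn, and elsewhere their common value.

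By the Thin Edge Lemma we obtain a Ricci positive space whose outer boundary is that of a core. The $i$-th inner boundary satisfies the hypotheses of the Filling Lemma for $C_i$, with $\mu=\cot r$. Filling these boundaries gives the required core.
\end{proof}

\section{Links arising as singular sets in positive Ricci curvature}

We now assemble the orbit space from cores.

\begin{proof}[Proof of Theorem~\ref{exist}]
Each component of the singular set of $M^*$ determines a chain. For an isolated fixed point it is $(1,1)$. For any other component outside $L$, list the orders of its arcs and add $1$ at both ends. For a component $c$ of $L$, cut $c$ in the middle of an arc of order $k(c)$; this gives a chain with $k_0=k_m=k(c)$. (A closed curve without fixed points would need no chain and is left alone below.) Realize these chains by cores, using Proposition~\ref{chain}. Then fix $\alpha$ such that $4\pi^2\alpha<a(C)$ for all these cores, and $\alpha<1/k$ for all orders $k$ that occur.

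The singular graph is tame. Its components outside $L$ can be shrunk by an isotopy into small disjoint balls away from $L$. Likewise the fixed points on a component of $L$ can be slid along it into a small ball. So the labeled graph is obtained from the orbifold $(\Sph^3,L)$, with order $k(c)$ along $c$, by replacing small balls with our cores. One ball is centered on each component of $L$, and the others at regular points. We now carry this out metrically.

\smallskip
\emph{Case 1.} $L$ is empty or the unknot. On $\Sph^3=\{(\cos t\,e^{i\sigma},\sin t\,e^{i\theta})\}$ take the metric
\[
dt^2+\alpha^2\cos^2t\,d\sigma^2+\alpha^2\sin^2t\,d\theta^2 .
\]
Near each of the circles $t=0$ and $t=\pi/2$ it is locally isometric to \eqref{wedge}. Choose $r$ so small that the required number of disjoint $r$-balls fit along these circles. Apply the Thin Edge Lemma in the disjoint regions $\sin t\le2/3$ and $\cos t\le2/3$. Give the first circle the order $k(L)$, or $1$ if $L$ is empty, and the second the order $1$. Since $\cot^2r$ times the area of an $r$-sphere is at most $4\pi^2\alpha$, whatever $r$ is, the Filling Lemma applies. We insert the core of $L$ on the first circle and all other cores on the second.

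\smallskip
\emph{Case 2.} $L$ is the two-bridge knot or link of type $p/q$, and $k(c)=2$ for each component. Let $\zeta=e^{2\pi i/p}$, and let $D$ be the dihedral group of order $2p$ generated by
\[
(z_1,z_2)\mapsto(\zeta z_1,\zeta^qz_2)\qquad\text{and}\qquad(z_1,z_2)\mapsto(\bar z_1,\bar z_2).
\]
It is classical that $\Sph^3/D$ is a 3-sphere with singular set $L$, of order $2$; see \cite{Du} or \cite[Section 5]{GW}.

Give $\Sph^3$ the metric \eqref{wedge}, which is smooth along $t=\pi/2$, and smooth the axis with $H_1$. The group $D$ acts on $(\sigma,\theta)$ by translations and a simultaneous change of sign, and hence by isometries. The points of the axis with nontrivial stabilizer form two orbits, those of $\sigma=0$ and $\sigma=\pi/p$. Each of these stabilizers is generated by a half turn which reverses the axis. If $p$ is odd, then $L$ is a knot and we select the first orbit. If $p$ is even we select both. In that case the two half turns are not conjugate in $D$, so the two orbits lie over different components of $L$. We also select one free orbit in the axis for each remaining core.

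Take the radius $r$ in the Thin Edge Lemma so small that the $r$-balls about the selected points have disjoint closures. Remove these balls and divide by $D$. The new boundary components are standard. They have orders $2,2$ at the points of $L$, and they are smooth otherwise. They satisfy the hypotheses of the Filling Lemma with $\mu=\cot r$, so we can insert the cores. On a component of $L$ either end of the core may be attached to a given pole, so the chain can be made to run in the prescribed direction.

\smallskip
In both cases we have a Ricci positive space $X$ whose labeled singular graph is equivalent to that of $M^*$. Remove small balls about the vertices of $X$, and small linear balls about the fixed points in $M^*$. The two resulting orbifolds are given by equivalent smooth labeled tangles, and so they are diffeomorphic. On each boundary sphere, which has at most two cone points, the diffeomorphism is isotopic to an isometry of the corresponding quotient $\Sph^3/\gS^1$. After a change in a collar it therefore extends radially over the balls. Pulling back the metric of $X$ gives an admissible metric on $M^*$, and the Lifting Lemma completes the proof.
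\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
By \cite{Pa}, for any knot $c$ and any coprime $k,\ell\ge2$ there is a smooth circle action on $\Sph^4$ with two fixed points whose singular set is $c$, divided into arcs of orders $k$ and $\ell$. Take $k=2$ and apply Theorem~\ref{exist}.

For $\{m,n\}=\{2,\ell\}$, the fixed point set $\Sigma_m$ of $\Z_m$ is the 2-sphere over the closed arc of order $m$, and it is totally geodesic. The action on $\Sph^4-\Sigma_m$ is almost free. Its quotient is an open ball whose singular set is an arc of order $n$ with complement $\Sph^3-c$. Thus $\pi_1(\Sph^4-\Sigma_m)$ maps onto the orbifold fundamental group
\[
\pi_1(\Sph^3-c)/\langle\!\langle\mu_c^n\rangle\!\rangle .
\]
The commutator subgroup of this group is the fundamental group of the $n$-fold cyclic branched cover of $c$. It is nontrivial by the solution of the 3-dimensional Smith conjecture \cite{MB}.
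\end{proof}

\begin{proof}[Proof of Theorem~\ref{classify}]
Sufficiency is Theorem~\ref{exist}. Conversely, by Theorem~\ref{obstruct} the $k(c)$-fold cyclic branched cover of $c$ has finite fundamental group. By elliptization and its equivariant version \cite{DL}, the orbifold $(\Sph^3,c)$ of order $k(c)$ is spherical. According to Dunbar's classification \cite{Du}, the spherical orbifolds of this form with $c$ a nontrivial knot are the two-bridge knots of order $2$ and the platonic pairs. For order $2$ see also \cite[Section 5]{GW}.
\end{proof}

\begin{rem}
(a) The examples show where the argument of \cite{GW} needs sectional curvature. In Theorem~\ref{sphere}, for a knot of type $p/q$, the universal cover of the double branched cover of $M^*$ has positive Ricci curvature on its smooth part. It has $2p$ points whose space of directions is no larger than $\Sph^2(1/2)$. In nonnegative sectional curvature there can be only four such points.

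(b) In the platonic cases the orbifold group leaves no great circle of $\Sph^3$ invariant, so there is no axis to make thin. We do not know whether these actions preserve a metric of positive Ricci curvature.
\end{rem}

\end{document}
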